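\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ptl}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\ot}{\otimes}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\qed}{\hfill$\Box$\par}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\large\bf Cohomology in all dimensions of general conformal algebras $gc_N$ and their classical subalgebras}

\medskip
\noindent{\small
We determine, in every dimension, the basic and reduced cohomology with trivial coefficients of the Lie conformal algebras $gc_N$, $gc_{N,P}$, $oc_{N,P}$ and $spc_{N,P}$. The basic cohomology does not depend on $N$ or $P$. It is an exterior algebra on generators of degrees $3,5,7,\dots$ for $gc_N$ and $gc_{N,P}$, and of degrees $3,7,11,\dots$ for the other two families. This solves a problem of Bakalov, Kac and Voronov for all these algebras. We also compute their cohomology with coefficients in the natural modules, and the adjoint cohomology of $gc_N$. The main step shows that for an infinite-dimensional central simple algebra $\A$, the homology of the Lie algebra $gl_N(\A)$ is stable in all dimensions already for $N=1$.}

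\sect{I. \ INTRODUCTION}

Lie conformal algebras, due to Kac (Ref.~7), describe the singular part of the operator product expansion of chiral fields. The basic example of infinite rank is the general conformal algebra $gc_N$, which receives a homomorphism from every conformal algebra acting on $\C[\ptl]^N$. It contains three families of infinite subalgebras $gc_{N,P}$, $oc_{N,P}$ and $spc_{N,P}$, indexed by polynomial matrices $P$. Boyallian, Kac and Liberati (Ref.~2) conjectured that, up to conjugation, there are no other infinite subalgebras acting irreducibly on $\C[\ptl]^N$.

Bakalov, Kac and Voronov (Ref.~1) developed the cohomology theory of conformal algebras. Their second open problem asks for the cohomology of $gc_N$ and its infinite rank subalgebras with trivial coefficients, and asks whether $H^*(gc_N,\C[\ptl]^N)$ vanishes. Su (Ref.~14) proved this vanishing. He also computed the basic and reduced cohomology of $gc_N$ with trivial coefficients in dimensions $q\le3$ for $N=1$ and $q\le2$ for $N\ge2$. We know of no later computation for $gc_N$ in higher dimensions.

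The problem is closely tied to an older one about the Lie algebra $\D_n$ of polynomial differential operators in $n$ variables. The theorem of Loday, Quillen and Tsygan (Refs.~10 and 15) expresses the homology of $gl_\infty(\A)$ through the cyclic homology of $\A$, and Feigin and Tsygan (Ref.~5) used it to compute $H^*(gl_\infty(\D_n))$. For a fixed $N$, however, the general theory describes $gl_N(\A)$ only in a bounded range of dimensions. Feigin (Ref.~3) proposed a conjectural description of $H^*(\D_1)$. Shoikhet (Refs.~12 and 13) constructed explicit generators of $H^*(gl_\infty(\D_n))$, and left open whether the higher ones remain nontrivial on $\D_n$.

In this paper we show that for algebras such as $\D_n$ the stable range is unbounded for every $N\ge1$, and that the same holds for the orthogonal and symplectic analogues and for their twists by $P$. This gives the cohomology of all the conformal algebras above in all dimensions. The key point is that traceless tensors have no homology, which we prove by shifting dimensions. The remaining tools are borrowed. The passage to the annihilation Lie algebra and the homotopy given by the Euler operator come from Ref.~1 (see also Ref.~14). The filtration of tensors by contractions is modeled on the one for $gl_\infty(\C)$ (cf.~Ref.~11), and the filtration of the cochain complex is a variant of that of Hochschild and Serre (Ref.~6).

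Section II fixes notation and states the main results, Theorems 2.3 and 2.4. Section III proves the stability theorem, and Section IV applies it to conformal algebras.

\sect{II. \ NOTATIONS AND MAIN RESULTS}

Vector spaces and tensor products are over $\C$. We follow Refs.~1 and 2.

{\it Definition 2.1:} A {\it conformal algebra} is a $\C[\ptl]$-module $R$ with a bilinear map $R\times R\to R[\la]$, written $[a_\la b]$, such that
$$[\ptl a_\la b]=-\la[a_\la b],\qquad [a_\la b]=-[b_{-\la-\ptl}a],\qquad
[a_\la[b_\mu c]]=[[a_\la b]_{\la+\mu}c]+[b_\mu[a_\la c]].$$
An {\it $R$-module} is a $\C[\ptl]$-module $M$ with a bilinear map $R\times M\to M[\la]$ such that
$$(\ptl a)_\la v=-\la a_\la v,\qquad a_\la\ptl v=(\ptl+\la)a_\la v,\qquad
a_\la(b_\mu v)-b_\mu(a_\la v)=[a_\la b]_{\la+\mu}v.$$
For $c\in\C$, let $\C_c$ be the one-dimensional module on which $R$ acts by zero and $\ptl$ by $c$. We write $\C=\C_0$.

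{\it Definition 2.2:} A {\it $q$-cochain} is a linear map $\gamma:R^{\ot q}\to M[\la_1,\dots,\la_q]$ which turns $\ptl$ in the $i$th argument into multiplication by $-\la_i$, and is skew-symmetric under simultaneous permutations of the arguments and the $\la_i$. The cochains form the {\it basic complex} $\wt C^*(R,M)$, with differential
\begin{align*}
(d\gamma)_{\la_1,\dots,\la_{q+1}}(a_1,\dots,a_{q+1})
={}&\sum_i(-1)^{i+1}{a_i}_{\la_i}\gamma_{\dots}(\dots)
+\sum_{i<j}(-1)^{i+j}\gamma_{\la_i+\la_j,\dots}([{a_i}_{\la_i}a_j],\dots),
\end{align*}
where the dots stand for the remaining arguments and variables in their original order. The operator $\ptl=\ptl_M+\la_1+\dots+\la_q$ on $\wt C^q$ commutes with $d$. The {\it basic cohomology} $\wt H^*(R,M)$ is that of $\wt C^*$, and the {\it reduced cohomology} $H^*(R,M)$ is that of $\wt C^*/\ptl\wt C^*$. The exterior product of cochains makes $\wt H^*(R,\C)$ a graded algebra.

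The conformal algebra $gc_N$ is $\Mat_N(\C[\ptl,x])$ with the bracket
$$[a_\la b]=a(-\la,x+\la+\ptl)\,b(\la+\ptl,x)-b(\la+\ptl,x-\la)\,a(-\la,x).\eqno(2.1)$$
The generators $J^n_A$ of Ref.~14 are the elements $x^nA$. For $\alpha\in\C$, the {\it natural module} $\C^N_\alpha[\ptl]$ is $\C[\ptl]^N$ with the action $a_\la v=a(-\la,\la+\ptl+\alpha)\,v(\la+\ptl)$.

Let $P\in\Mat_N(\C[x])$ with $\det P\ne0$. Then
$$gc_{N,P}=\{aP\mid a\in\Mat_N(\C[\ptl,x])\}$$
is a subalgebra, equal to $gc_N$ when $P=I$. Put $a^\dagger(\ptl,x)=a^\T(\ptl,-\ptl-x)$, where $\T$ denotes transposition. If $P^\T(-x)=\ep P(x)$ with $\ep=\pm1$, then
$$\{aP\mid a^\dagger=-\ep a\}$$
is a subalgebra, denoted by $oc_{N,P}$ for $\ep=1$ and by $spc_{N,P}$ for $\ep=-1$.

Below, $\psi_k$ denotes a generator of degree $k$.

{\bf Theorem 2.3:} {\it Let $R$ be any of $gc_{N,P}$, $oc_{N,P}$, $spc_{N,P}$, where $N\ge1$ and $\det P\ne0$. Put $b_q=\dim\wt H^q(R,\C)$ and $b_{-1}=0$.

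(1) As a graded algebra,
$$\wt H^*(R,\C)\cong\begin{cases}\Lambda(\psi_3,\psi_5,\psi_7,\dots)&\text{if }R=gc_{N,P},\\
\Lambda(\psi_3,\psi_7,\psi_{11},\dots)&\text{if }R=oc_{N,P}\text{ or }spc_{N,P}.\end{cases}$$

(2) $\dim H^q(R,\C)=b_q+b_{q+1}$ for all $q\ge0$, and $H^*(R,\C_c)=0$ for $c\ne0$.

(3) $\dim H^q(R,\C^N_\alpha[\ptl])=(N-{\rm rank}\,P(\alpha))(b_{q-1}+b_q)$ for all $q\ge0$ and $\alpha\in\C$.

(4) For $R=gc_N$ we have $\dim H^q(gc_N,gc_N)=b_{q-1}+b_q$ for all $q\ge0$.}

For an associative algebra $\A$, let $gl_N(\A)$ be $\Mat_N(\A)$ with the commutator bracket, and let $gl_\infty(\A)=\bigcup_Ngl_N(\A)$.

{\bf Theorem 2.4:} {\it Let $\A$ be an infinite-dimensional simple unital associative algebra with center $\C$. For every $N\ge1$, the inclusion $gl_N(\A)\to gl_\infty(\A)$ induces an isomorphism on homology with trivial coefficients in all dimensions.}

{\it Remark 2.5:} (1) For $gc_N$, the number $b_q$ counts the partitions of $q$ into distinct odd parts greater than $1$. Thus for every $N$ the dimensions of $H^q(gc_N,\C)$, $q=0,1,2,\dots$, are
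$$1,\ 0,\ 1,\ 1,\ 1,\ 1,\ 1,\ 2,\ 2,\ 2,\ 2,\ 3,\ \dots$$
This agrees with Ref.~14 in the range treated there. The coincidence with the cohomology of the Virasoro conformal algebra noted in that paper ends at $q=3$. For $gc_N$, the vanishing statements in (2) and (3) are also due to Su.

(2) Each $R$ has a one-dimensional space $H^2(R,\C)$ of central extensions. The cohomology of its natural module $\C^N_\alpha[\ptl]$ vanishes exactly when $\det P(\alpha)\ne0$. Part (4) gives $H^2(gc_N,gc_N)=0$, so $gc_N$ has no nontrivial first order deformations.

(3) Theorem 2.4 and Ref.~5 give $H^*(gl_N(\D_n))=\Lambda(\psi_{2n+1},\psi_{2n+3},\dots)$ for all $N,n\ge1$. In particular, the stable generators of Ref.~13 restrict to free generators of $H^*(\D_n)$, which answers the question raised there. Feigin's conjecture, in the form recorded in Sec.~1.5 of Ref.~12, predicts for $H^*(\D_1)$ an additional polynomial factor with generators of degrees $4,6,8,\dots$. No such factor occurs. (The absence of the generator of degree $4$ can also be deduced from Ref.~14.)

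\sect{III. \ PROOF OF THEOREM 2.4}

We prove a more general statement, Lemma 3.5, which is also the main step toward Theorem 2.3. Conformal cochains correspond to continuous Lie algebra cochains, so we have to keep track of a topology. For Theorem 2.4 alone, one may take $t=0$ below and ignore continuity.

By a {\it space} we mean a module $X$ over a polynomial ring $\C[t_1,\dots,t_m]$, $m\ge0$. We write $\mm=(t_1,\dots,t_m)$, and freely add variables that act by zero. A tensor product of spaces is a space over the disjoint union of their sets of variables. A linear map $X\to Y$ is {\it continuous} if it sends each finitely generated submodule $X_0$ into a finitely generated submodule $Y_0$, continuously for the $\mm$-adic topologies of $X_0$ and $Y_0$. Module homomorphisms and permutations of tensor factors are continuous. So are sums, composites and tensor products of continuous maps, and the maps they induce on quotient modules and, by the Artin--Rees lemma, on submodules. We also admit as spaces the direct summands cut out by continuous idempotents, such as $\Lambda^qX$ and $S^qX$.

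Let $X^\vee$ be the set of continuous functionals on $X$. These are the $\phi$ such that, for each $\xi\in X$, we have $\phi(\mm^k\xi)=0$ for large $k$. Sending $\phi$ to the map $\xi\mapsto\phi(e^{\sum\la_it_i}\xi)$ gives
$$X^\vee={\rm Hom}_{\C[t_1,\dots,t_m]}(X,\C[\la_1,\dots,\la_m]),\eqno(3.1)$$
where $t_i$ acts on the target by $\ptl/\ptl\la_i$. The target is the injective hull of the residue field at $\mm$. Hence $X\mapsto X^\vee$ is exact on modules.

Now fix the following data:

(a) a finite product $B=\prod_kB_k$ of infinite-dimensional simple unital algebras, each with center $\C$;

(b) a linear anti-involution $*$ of $B$, extended to matrices by $(a^*)_{ij}=(a_{ji})^*$;

(c) an element $t=t^*$ of $B$ such that ${\rm ad}\,t$ is locally nilpotent.

\noindent We can make $B$ a space using left multiplication by $t$, right multiplication by $t$, or both. By (c), the identity map is continuous from any of these three structures to any other, so we pass freely between them. It follows that $*$ and the multiplication of matrices over $B$ are continuous.

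For $\ep=\pm1$ and $P\in\Mat_N(B)$ with $P^*=\ep P$, define the Lie algebra
$$\g(P)=\{a\in\Mat_N(B)\mid a^*=-\ep a\},\qquad[a,b]=aPb-bPa.\eqno(3.2)$$
Call $P$ {\it full} if its entries generate $B$ as a two-sided ideal. From now on in this section, $P$ is full and $\g=\g(P)$. The Lie algebra $\g$ acts on the columns $V=B^N$ by $a\cdot v=aPv$, preserving the form $\langle u,v\rangle=u^*Pv$. The map
$$\theta:V\ot V\to\g,\qquad\theta(u\ot v)=uv^*-\ep vu^*,$$
is a continuous homomorphism of $\g$-modules, and
$$\theta(u\ot v)\cdot v'=u\langle v,v'\rangle-\ep\,v\langle u,v'\rangle.\eqno(3.3)$$

The general linear case is included as follows. Take $B=\A\times\A^{\rm op}$ with $(b,b')^*=(b',b)$ and $\ep=1$. For $0\ne P\in\Mat_N(\A)$, the matrix $(P,P^\T)$ is full and fixed by $*$. Its Lie algebra consists of the pairs $(a,-a^\T)$, so it is $\Mat_N(\A)$ with the bracket $aPb-bPa$. We denote it by $\g(P)$ as well. In this case
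$$V=V_0\oplus W,\eqno(3.4)$$
where $V_0$ consists of the columns over $\A$ with $a\cdot v=aPv$, and $W$ of the rows with $a\cdot w=-wPa$. The form pairs $W$ with $V_0$ by $wPv$, and vanishes on $V_0\ot V_0$ and $W\ot W$.

A {\it $\g$-module} will be a space $X$ with a continuous action $\g\ot X\to X$. The chain complex $\Lambda^*\g\ot X$ has the continuous differential
\begin{align*}
\delta(a_1\wedge\dots\wedge a_q\ot\xi)={}&\sum_i(-1)^ia_1\wedge\dots\hat a_i\dots\wedge a_q\ot a_i\xi\\
&+\sum_{i<j}(-1)^{i+j}[a_i,a_j]\wedge a_1\wedge\dots\hat a_i\dots\hat a_j\dots\wedge a_q\ot\xi.
\end{align*}
Let $\HH^*(X)$ be the cohomology of $(\Lambda^*\g\ot X)^\vee$. It is contravariant in $X$. We write $H^*_c(\g)=\HH^*(\C)$. By (3.1), a short exact sequence of $\g$-modules whose maps are linear over the polynomial ring gives a long exact sequence for $\HH^*$. All the short exact sequences of $\g$-modules used in this section are of this kind.

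Call a continuous homomorphism $f$ of $\g$-modules an {\it equivalence} if $f\ot1_Z$ induces an isomorphism on $\HH^*$ for every space $Z$ with trivial action of $\g$. Call $X$ {\it acyclic} if $X\to0$ is an equivalence. Direct summands of equivalences are equivalences.

{\it Lemma 3.1: For every $\g$-module $X$, the action map $\g\ot X\to X$ induces zero on $\HH^*$.

Proof:} Define $s:\Lambda^q\g\ot(\g\ot X)\to\Lambda^{q+1}\g\ot X$ by $s(\omega\ot a\ot\xi)=a\wedge\omega\ot\xi$. It is continuous. In $\delta s+s\delta$, the terms containing the bracket of $a$ with a factor of $\omega$ cancel, as do the terms $\pm a\wedge\delta(\omega\ot\xi)$. What remains is $(\delta s+s\delta)(\omega\ot a\ot\xi)=-\omega\ot a\xi$.\qed

Put $T_n=V^{\ot n}$. It is a right $B^{\ot n}$-module, and this action commutes with $\g$. Let $B^{(i)}$ be the copy of $B$ acting in the $i$th slot. For $i<j$ define the {\it contraction}
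$$c_{ij}:T_n\to B\ot T_{n-2},\qquad v_1\ot\dots\ot v_n\mapsto\langle v_i,v_j\rangle\ot v_1\ot\dots\hat v_i\dots\hat v_j\dots\ot v_n.$$
It is a homomorphism of $\g$-modules, with $\g$ acting trivially on $B$. It is also $B^{\ot n}$-linear, if $b\in B^{(i)}$ acts on the factor $B$ by left multiplication by $b^*$, and $b\in B^{(j)}$ by right multiplication by $b$.

The next lemma is the only place where we use that the $B_k$ are simple and infinite-dimensional.

{\it Lemma 3.2: Let $L$ be a $B^{\ot n}$-submodule of $T_n$. Let $K\subset V\ot V\ot L$ be the joint kernel of the contractions $c_{ij}$ with $i\in\{1,2\}$ and $3\le j\le n+2$. Then $c_{12}(K)=B\ot L$.

Proof:} Since $P$ is full, $c_{12}(V\ot V\ot L)=B\ot L$. We intersect with the kernels one at a time. Suppose $X\subset V\ot V\ot L$ is a $B^{\ot(n+2)}$-submodule with $c_{12}(X)=B\ot L$, and let $X'=X\cap\ker c_{ij}$, where $i\le2<j$. It suffices to show that
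$$C=(B\ot L)/c_{12}(X')$$
is zero. We describe $C$ in two ways.

The $B_k$ are pairwise nonisomorphic simple $B$-bimodules with endomorphism ring $\C$. Hence every sub-bimodule of $B\ot L$ has the form $\bigoplus_kB_k\ot L^k$ with $L^k\subset L$. Therefore $C=\bigoplus_kB_k\ot C_k$, where $B^{(i)}$ acts on the factors $B_k$ and $B^{(j)}$ on the factors $C_k$. Any $\xi\in C$ lies in $\bigoplus_kB'_k\ot C'_k$ for some finite-dimensional subspaces $B'_k\subset B_k$ and $C'_k\subset C_k$. Then
$$\xi B^{(i)}\cap\xi B^{(j)}\subset\Bigl(\bigoplus_kB_k\ot C'_k\Bigr)\cap\Bigl(\bigoplus_kB'_k\ot C_k\Bigr)=\bigoplus_kB'_k\ot C'_k,\eqno(3.5)$$
which is finite-dimensional.

On the other hand, $C$ is a quotient of $X/X'\cong c_{ij}(X)\subset B\ot T_n$. As a module over $B^{(i)}\ot B^{(j)}$, this last space is a direct sum of copies of the simple bimodules $B_k$, and hence so is $C$. If $C\ne0$, let $\xi$ be the unit element of one such copy. Then $\xi B^{(i)}=\xi B^{(j)}$ is that whole copy, which is infinite-dimensional. This contradicts (3.5).\qed

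A {\it matching} is a set $\pi$ of disjoint pairs in $\{1,\dots,n\}$. If $\pi$ has $k$ pairs, contracting all of them gives a map $c_\pi:T_n\to B^{\ot k}\ot T_{n-2k}$. Let $K_\pi\subset T_n$ be the joint kernel of the $c_{ij}$ with $\{i,j\}\notin\pi$. Let $L_n=K_\emptyset$ be the module of {\it traceless tensors}; thus $L_0=\C$ and $L_1=V$. We claim that
$$c_\pi(K_\pi)=B^{\ot k}\ot L_{n-2k}.\eqno(3.6)$$
For $k\ge1$, renumber the slots so that $\pi=\{\{1,2\}\}\cup\pi'$. Lemma 3.2 with $L=K_{\pi'}$ gives $c_{12}(K_\pi)=B\ot K_{\pi'}$, and (3.6) follows by induction on $k$.

{\it Lemma 3.3: $L_n$ is acyclic for every $n\ge1$.

Proof:} Let $K=K_{\{\{2,3\}\}}\subset T_{n+2}$. By (3.6) there is an exact sequence
$$0\to L_{n+2}\to K\xrightarrow{\ c_{23}\ }B\ot L_n\to0.\eqno(3.7)$$
Define $\rho:B\ot L_n\to L_n$ by letting $B$ act on the right in the first slot. It is a continuous homomorphism of $\g$-modules, with the continuous equivariant section $\xi\mapsto1\ot\xi$.

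We have $K\subset V\ot V\ot L_n$, so we can form the composite
$$K\xrightarrow{\ \theta\ot1\ }\g\ot L_n\longrightarrow L_n,\eqno(3.8)$$
whose second map is the action. By (3.3), it is a sum of $2n$ terms, each of which factors through one of the contractions $c_{1j},c_{2j}$ with $j\ge3$. All of these vanish on $K$ except $c_{23}$, whose term is $\rho c_{23}$. So (3.8) equals $\rho c_{23}$.

Fix a space $Z$ with trivial action, and tensor all these maps with $1_Z$. We prove $\HH^q(L_n\ot Z)=0$ for all $n\ge1$ by induction on $q$, the case $q<0$ being trivial. Consider
$$\HH^q(L_n\ot Z)\xrightarrow{\ \rho^*\ }\HH^q(B\ot L_n\ot Z)\xrightarrow{\ c_{23}^*\ }\HH^q(K\ot Z).$$
The first map is injective because $\rho$ has a section. The second is injective by (3.7), since $\HH^{q-1}(L_{n+2}\ot Z)=0$ by induction. Their composite is zero by (3.8) and Lemma 3.1. Hence $\HH^q(L_n\ot Z)=0$.\qed

{\it Lemma 3.4: If $n$ is odd, then $T_n$ is acyclic. If $n=2r$, then
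$$\kappa=(c_\pi):T_{2r}\to\bigoplus_{|\pi|=r}B^{\ot r}$$
is an equivalence.

Proof:} Let $F_k\subset T_n$ be the joint kernel of the $c_\pi$ with $|\pi|=k$. Then $0=F_0\subset F_1\subset\cdots$, and $F_k=T_n$ for $2k>n$. For $2k\le n$, the contractions give an injection
$$F_{k+1}/F_k\to\bigoplus_{|\pi|=k}B^{\ot k}\ot L_{n-2k}.$$
If $|\pi|=k$, then $K_\pi\subset F_{k+1}$, and $c_{\pi'}(K_\pi)=0$ for every other matching $\pi'$ with $k$ pairs. So the injection is surjective by (3.6). By Lemma 3.3, $F_{k+1}/F_k$ is acyclic whenever $2k<n$. For odd $n$ this covers all the quotients. For $n=2r$ it shows that $\kappa$ is surjective with acyclic kernel $F_r$.\qed

{\it Lemma 3.5: Let $P$ be full, and let $Q\in\Mat_{N'}(B)$ be any matrix with $Q^*=\ep Q$. Then the restriction map $H^*_c(\g(P\oplus Q))\to H^*_c(\g(P))$ is an isomorphism.

Proof:} Write the elements of $\g'=\g(P\oplus Q)$ in blocks:
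$$\begin{pmatrix}a&y\\-\ep y^*&z\end{pmatrix},\qquad a\in\g,\quad y\in Y=\Mat_{N\times N'}(B),\quad z\in\kk=\g(Q).$$
As $\g$-modules, $Y\cong V^{N'}$ and $\kk$ is trivial. The $\kk$-component of the bracket of $y,y'\in Y$ is
$$\beta(y,y')=-\ep(y^*Py'-y'^*Py).$$

Give $\g,Y,\kk$ the weights $0,1,2$. The action of $\g$ and the map $\beta$ preserve weight. The other components of the bracket, namely $[Y,Y]\to\g$, $[\kk,Y]\to Y$ and $[\kk,\kk]\to\kk$, lower it by $2$. So weight defines a filtration of the complex $\Lambda^*\g'$, which is finite in each dimension and is split by continuous projections. Its piece of weight $0$ is $\Lambda^*\g$. Its graded piece of weight $w$ is the total complex of $\Lambda^*\g\ot E_w$, where $E_w$ is the finite complex of $\g$-modules
$$\Lambda^wY\to\Lambda^{w-2}Y\ot\kk\to\Lambda^{w-4}Y\ot\Lambda^2\kk\to\cdots$$
with differential
$$y_1\wedge\dots\wedge y_m\ot\omega\mapsto\sum_{i<j}(-1)^{m+i+j}\,y_1\wedge\dots\hat y_i\dots\hat y_j\dots\wedge y_m\ot\beta(y_i,y_j)\wedge\omega.$$
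It suffices to show that $(\Lambda^*\g\ot E_w)^\vee$ has zero cohomology for $w>0$.

The module $Y^{\ot m}$ is a finite direct sum of copies of $T_m$. If $w$ is odd, every term of $E_w$ is therefore acyclic by Lemma 3.4, and we are done.

For even exponents, Lemma 3.4 gives an equivalence
$$Y^{\ot2r}\to\bigoplus_{|\pi|=r}\Mat_{N'}(B)^{\ot r},\eqno(3.9)$$
in which a pair is contracted by $y\ot y'\mapsto y^*Py'$. This map commutes with the symmetric group $S_{2r}$, whose action on the target is induced from the stabilizer of one matching. In that stabilizer, the transposition of a pair acts on the corresponding factor by $u\mapsto\ep u^*$, and the permutations of the pairs, which are even, permute the factors. Since $\kk=\{u\mid\ep u^*=-u\}$, the sign component of the target is $S^r\kk$. Up to a nonzero scalar, the sign component of (3.9) is the Pfaffian
$${\rm Pf}:\Lambda^{2r}Y\to S^r\kk,\qquad y_1\wedge\dots\wedge y_{2r}\mapsto{\rm Pf}\bigl(\beta(y_i,y_j)\bigr).$$
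Thus ${\rm Pf}$ is an equivalence.

Now let $w=2r>0$. The derivative of a Pfaffian with respect to its $(i,j)$ entry, $i<j$, is $(-1)^{i+j+1}$ times the complementary Pfaffian. Hence ${\rm Pf}\ot1$ is a chain map from $E_w$ to the complex of trivial modules
$$S^r\kk\to S^{r-1}\kk\ot\kk\to\dots\to\Lambda^r\kk,\eqno(3.10)$$
whose differential is minus the de Rham differential. This chain map is an equivalence in each term, so we may replace $E_w$ by (3.10). Finally, (3.10) is contractible by the Euler homotopy, which is continuous because it is built from permutations of tensor factors. This proves the lemma.\qed

{\it Proof of Theorem 2.4:} Take $B=\A\times\A^{\rm op}$ and $t=0$, so that all functionals are continuous. Lemma 3.5 with identity matrices $P$ and $Q$ shows that $gl_N(\A)\to gl_{N+1}(\A)$ induces an isomorphism on cohomology, and hence on homology. Homology commutes with direct limits.\qed

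\sect{IV. \ PROOF OF THEOREM 2.3}

Let $\D=\D_1$ be the Weyl algebra, with generators $t,p$ and relation $tp-pt=1$. It is infinite-dimensional and simple with center $\C$, and ${\rm ad}\,t$ is locally nilpotent. It has the anti-involution $t^*=t$, $p^*=-p$. We regard $P$ as the matrix $P(p)$ over $\D$, and apply Section III with $B=\D$ for $oc_{N,P}$ and $spc_{N,P}$, and with $B=\D\times\D^{\rm op}$ and the element $(t,t)$ for $gc_{N,P}$. Since $P\ne0$, it is full. The map $a\mapsto aP$ identifies $\g=\g(P)$ with a Lie subalgebra of $gl_N(\D)$.

For $a\in\Mat_N(\C[\ptl,x])$ put $\hat a(\la)=e^{\la t}a(-\la,p)\in\Mat_N(\D)[[\la]]$. From (2.1) and $pe^{\la t}=e^{\la t}(p-\la)$ we get
$$\widehat{\ptl a}(\la)=-\la\hat a(\la)=[p,\hat a(\la)],\qquad
\widehat{a^\dagger}(\la)=\hat a(\la)^*,\qquad
\widehat{[a_\la b]}(\la+\mu)=[\hat a(\la),\hat b(\mu)],\eqno(4.1)$$
and $\widehat{aP}(\la)=\hat a(\la)P$. So the coefficients of the series $\hat r(\la)$, $r\in R$, span $\g$. This is the annihilation algebra of $R$, and it acts on an $R$-module by $\hat r(\la)v=r_\la v$. The following is the form of Theorem 6.1 of Ref.~1 that we need.

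{\it Lemma 4.1: Let $M$ be an $R$-module. Suppose that $M=X^\vee$ with the dual action of $\g$, where $X$ is a $\g$-module finitely generated over its polynomial ring. Then $\wt C^*(R,M)\cong(\Lambda^*\g\ot X)^\vee$. Under this isomorphism, $\ptl$ is the sum of $\ptl_M$ and the Lie derivative along ${\rm ad}\,p$. In particular, $\wt H^*(R,\C)\cong H^*_c(\g)$ as algebras.

Proof:} To a functional $\phi$ assign
$$\gamma_{\la_1,\dots,\la_q}(r_1,\dots,r_q)=\phi(\hat r_1(\la_1)\wedge\dots\wedge\hat r_q(\la_q)\ot\,\cdot\,).$$
Let $E_{ij}$ be the matrix units. The elements $x^mE_{ij}$ are a basis of $\Mat_N(\C[\ptl,x])$ over $\C[\ptl]$, and the $p^mE_{ij}$ are a basis of $\Mat_N(\D)$ as a left $\C[t]$-module. Since $X$ is finitely generated, (3.1) shows that the assignment is a bijection for $gc_{N,P}$. For the other two families, pass to the summands cut out by $a\mapsto\frac12(a-\ep a^\dagger)$ and $a\mapsto\frac12(a-\ep a^*)$, which correspond by (4.1). The same formulas identify the differentials and the operators $\ptl$. The assignment clearly respects exterior products.\qed

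{\it Lemma 4.2: If $P$ is constant, then $H^*_c(\g)$ is the ordinary cohomology $H^*(\g)$.

Proof:} In this case $P$ is invertible, so $\g\subset gl_N(\D)$ contains $h=\frac12(tp+pt)I$. Grade $\g$ by the eigenvalues of ${\rm ad}\,h$; the monomial $t^kp^mE_{ij}$ has degree $m-k$. Every functional $\phi$ on $\Lambda^q\g$ is a possibly infinite sum of homogeneous components $\phi_w$. Each homogeneous functional is continuous, since the variables $t_i$ lower the degree. If $\phi$ is continuous, then so is $\sum c_w\phi_w$ for arbitrary scalars $c_w$, since $\mm^k\xi$ is a graded subspace for every tensor product $\xi$ of monomials.

Let $\iota_h$ be contraction with $h$. By Cartan's formula, $d\iota_h+\iota_hd$ multiplies $\phi_w$ by $-w$. So in both the continuous and the ordinary complex, the functionals with $\phi_0=0$ form an acyclic summand. The complementary summand is the same in the two complexes.\qed

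For constant $P$ equal to the identity matrix or the standard symplectic matrix, $\g$ is $gl_N(\D)$, $o_N(\D)$ or $sp_N(\D)$. We next recall the homology of their direct limits (cf.~Ref.~5).

{\it Lemma 4.3: The inclusions $sl_\infty(\C)\subset gl_\infty(\D)$, $o_\infty(\C)\subset o_\infty(\D)$ and $sp_\infty(\C)\subset sp_\infty(\D)$ induce isomorphisms on homology.

Proof:} We use three known results, in which $\Lambda$ denotes the free graded commutative algebra.

(i) For a unital algebra $\A$, there is a natural isomorphism $H_*(gl_\infty(\A))\cong\Lambda(HC_{*-1}(\A))$ (Refs.~10 and 15).

(ii) For a unital algebra $\A$ with anti-involution, both $H_*(o_\infty(\A))$ and $H_*(sp_\infty(\A))$ are naturally isomorphic to $\Lambda(HD'_{*-1}(\A))$. Here the skew-dihedral homology $HD'_*$ is a natural direct summand of $HC_*$ (Ref.~9; see also Ref.~8, Chap.~10).

(iii) The Hochschild homology of $\D$ is one-dimensional. It lies in degree $2$ and is spanned by the normalized cycle $\omega=1\ot t\ot p-1\ot p\ot t$ (see Refs.~4 and 5).

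By (iii) and Connes' exact sequence, $HC_n(\D)=0$ for $n=0$ and for odd $n$. Moreover, $HC_2(\D)$ is spanned by the nonzero class of $\omega$, and the periodicity map $HC_{n+2}(\D)\to HC_n(\D)$ is bijective for $n\ge2$. The total differential of the normalized cyclic bicomplex sends $t\ot p$ to $1+\omega$. So the generator $1$ of $HC_2(\C)$ maps to the class of $-\omega$. By naturality of the periodicity map, $HC_n(\C)\to HC_n(\D)$ is bijective for all $n\ge1$.

It follows from (i) that $H_*(gl_\infty(\C))\to H_*(gl_\infty(\D))$ kills the generator of degree $1$ and matches the remaining generators. These generate $H_*(sl_\infty(\C))$, which gives the first assertion. Since $o_\infty(\C)$ is perfect, $HD'_0(\C)=0$. Hence $HD'_*(\C)\to HD'_*(\D)$ is bijective, and (ii) gives the other two assertions.\qed

{\it Lemma 4.4: Theorem 2.3(1) holds, and $\ptl$ acts by zero on $\wt H^*(R,\C)$.

Proof:} Let $P_0$ be the $1\times1$ identity matrix for $gc_{N,P}$ and $oc_{N,P}$, and the standard $2\times2$ symplectic matrix for $spc_{N,P}$. Both $P$ and $P_0$ are full, so Lemma 3.5 gives isomorphisms of algebras
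$$H^*_c(\g(P))\xleftarrow{\ \sim\ }H^*_c(\g(P\oplus P_0))\xrightarrow{\ \sim\ }H^*_c(\g(P_0)).\eqno(4.2)$$
The last algebra is $H^*(\g(P_0))$ by Lemma 4.2. Apply Lemma 3.5 again, now with the element $0$ in place of $t$ in (c). It shows that $\g(P_0)$ has the same homology as the direct limit of the $\g(P_0\oplus\dots\oplus P_0)$, which is $gl_\infty(\D)$, $o_\infty(\D)$ or $sp_\infty(\D)$.

By Lemmas 4.1 and 4.3, $\wt H^*(R,\C)$ is therefore isomorphic to the cohomology algebra of $sl_\infty(\C)$, $o_\infty(\C)$ or $sp_\infty(\C)$, respectively. These are the classical exterior algebras listed in Theorem 2.3(1).

The derivation ${\rm ad}\,p$ acts on all three Lie algebras in (4.2), compatibly with the inclusions. It is inner on $\g(P_0)$, which contains $pI$. By Cartan's formula it acts by zero on $H^*_c(\g(P_0))$, and hence on $H^*_c(\g(P))$.\qed

If $\ptl$ is injective on $\wt C^*(R,M)$, the long exact sequence of $\wt C^*/\ptl\wt C^*$ gives
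$$0\to{\rm coker}\bigl(\ptl|_{\wt H^q(R,M)}\bigr)\to H^q(R,M)\to\ker\bigl(\ptl|_{\wt H^{q+1}(R,M)}\bigr)\to0.\eqno(4.3)$$
This applies when $M$ is free over $\C[\ptl]$, and when $M=\C_c$ with $c\ne0$.

{\it Lemma 4.5: Theorem 2.3(2) holds.

Proof:} The complex $\wt C^*(R,\C)$ is the direct sum of $\wt C^0=\C$ and $\wt C^{\ge1}$, and $\ptl$ is injective on the second summand. So (4.3) holds for $q\ge1$, and Lemma 4.4 gives $\dim H^q(R,\C)=b_q+b_{q+1}$. For $q=0$ both sides equal $1$. The module $\C_c$ has the same basic complex, with $\ptl$ replaced by $\ptl+c$. This operator is invertible on cohomology if $c\ne0$, and (4.3) gives $H^*(R,\C_c)=0$.\qed

{\it Lemma 4.6: Theorem 2.3(3) holds.

Proof:} Identify $M=\C^N_\alpha[\ptl]$ with $\C[p]^N$, where $p=\ptl+\alpha$ and $t=d/dp$. An element $a\in\g(P)$ acts on $M$ by $aP$. Let $M'$ be the same $\C[\ptl]$-module with $a$ acting by $Pa$; it is again an $R$-module (cf.~Theorem 3.10 of Ref.~2). Multiplication by $P$ gives an exact sequence of $R$-modules
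$$0\to M\to M'\to U\to0,\qquad U=\C[p]^N/P\,\C[p]^N,\eqno(4.4)$$
where $U$ is finite-dimensional and $R$ acts on it by zero.

Let $W$ be the module of rows of length $N$ over $\D$, with $a\cdot w=-wPa$. For $gc_{N,P}$ it is a summand of $V$ by (3.4). In the other cases it is isomorphic to $V$ by $*$. So $W$ is acyclic by Lemma 3.3. Put $X=W/pW\cong\C[t]^N$. The sequence
$$0\to W\xrightarrow{\ w\mapsto pw\ }W\to X\to0\eqno(4.5)$$
is exact and is linear for right multiplication by $t$, so $X$ is acyclic too. The pairing $(w,v)\mapsto(wv)|_{p=0}$ identifies $M'$ with $X^\vee$. Hence $\wt H^*(R,M')=0$ by Lemma 4.1.

Any linear section of $M'\to U$ lifts cochains, so (4.4) gives an exact sequence of basic complexes. Therefore
$$\wt H^q(R,M)\cong\wt H^{q-1}(R,U)=\wt H^{q-1}(R,\C)\ot U.$$
By Lemma 4.4, $\ptl$ acts on this space by $1\ot(p-\alpha)$. The cokernel of $p-\alpha$ on $U$ is $\C^N/P(\alpha)\C^N$, and its kernel has the same dimension. Now apply (4.3).\qed

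{\it Lemma 4.7: Theorem 2.3(4) holds.

Proof:} Here $\g=gl_N(\D)$. Put $y=x+\ptl$ and write $gc_N=\Mat_N(\C[y,x])$. Make this a $\Mat_N(\D)$-bimodule by
$$t\cdot b=\ptl b/\ptl y,\qquad p\cdot b=yb,\qquad b\cdot t=-\ptl b/\ptl x,\qquad b\cdot p=bx.$$
By (2.1), the adjoint action of $\g$ is the commutator action on this bimodule. Let $V_0$ and $W$ be as in (3.4), and put $X=W/pW$ and $X'=V_0/V_0p$. The pairing $(w\ot v,b)\mapsto(w\cdot b\cdot v)|_{x=y=0}$ identifies $gc_N$ with $(X\ot X')^\vee$. So $\wt H^*(gc_N,gc_N)=\HH^*(X\ot X')$.

Tensoring (4.5) with the analogous sequence for $X'$ resolves $X\ot X'$ by the Koszul complex of the operators $w\mapsto pw$ and $v\mapsto vp$ on $W\ot V_0$. The product map $W\ot V_0\to\D$ is an equivalence, being a summand of the map $\kappa$ of Lemma 3.4 for $n=2$. Hence $\HH^*(X\ot X')$ is the cohomology of $(\Lambda^*\g\ot\mathcal K)^\vee$, where $\mathcal K$ is the Koszul complex of left and right multiplication by $p$ on $\D$, with trivial action of $\g$.

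In the basis $t^kp^m$, right multiplication by $p$ acts on the second factor, and the difference of the right and left multiplications is $\ptl/\ptl t$. Thus
$$\mathcal K\cong\bigl(\C[t]\xrightarrow{\ d/dt\ }\C[t]\bigr)\ot\bigl(\C[p]\xrightarrow{\ p\ }\C[p]\bigr),$$
with each factor in homological degrees $1$ and $0$. Integration in $t$ and division by $p$ are continuous homotopies that contract these factors to $\C$, in degrees $1$ and $0$ respectively. Therefore
$$\wt H^q(gc_N,gc_N)\cong\wt H^{q-1}(gc_N,\C).$$
Finally, $pI\in\g$ acts on $gc_N$ by $y-x=\ptl$. So the operator $\ptl$ on cochains is the Lie derivative along $pI$, and it is zero on cohomology by Cartan's formula. Now apply (4.3).\qed

Lemmas 4.4--4.7 together prove Theorem 2.3.

\bigskip
{\small
\newcommand{\rf}[1]{\par\noindent\hangindent3ex\hangafter1 $^{#1}$\,}
\rf{1}B.~Bakalov, V.~G.~Kac and A.~A.~Voronov, ``Cohomology of conformal algebras,'' Commun. Math. Phys. {\bf200}, 561--598 (1999).
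\rf{2}C.~Boyallian, V.~G.~Kac and J.~I.~Liberati, ``On the classification of subalgebras of Cend$_N$ and $gc_N$,'' J.~Algebra {\bf260}, 32--63 (2003).
\rf{3}B.~L.~Feigin, ``The Lie algebras $\mathfrak{gl}(\la)$ and cohomologies of Lie algebras of differential operators,'' Russian Math. Surveys {\bf43}(2), 169--170 (1988).
\rf{4}B.~Feigin, G.~Felder and B.~Shoikhet, ``Hochschild cohomology of the Weyl algebra and traces in deformation quantization,'' Duke Math.~J. {\bf127}, 487--517 (2005).
\rf{5}B.~L.~Feigin and B.~L.~Tsygan, ``Cohomologies of Lie algebras of generalized Jacobi matrices,'' Funct. Anal. Appl. {\bf17}, 153--155 (1983); ``Riemann--Roch theorem and Lie algebra cohomology,'' Rend. Circ. Mat. Palermo (2) Suppl. {\bf21}, 15--52 (1989).
\rf{6}G.~Hochschild and J.-P.~Serre, ``Cohomology of Lie algebras,'' Ann. of Math. {\bf57}, 591--603 (1953).
\rf{7}V.~G.~Kac, {\it Vertex algebras for beginners}, University Lecture Series, 10. American Mathematical Society, Providence, RI, 1996.
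\rf{8}J.-L.~Loday, {\it Cyclic homology}, Grundlehren der Mathematischen Wissenschaften, 301. Springer-Verlag, Berlin, 1992.
\rf{9}J.-L.~Loday and C.~Procesi, ``Homology of symplectic and orthogonal algebras,'' Adv. Math. {\bf69}, 93--108 (1988).
\rf{10}J.-L.~Loday and D.~Quillen, ``Cyclic homology and the Lie algebra homology of matrices,'' Comment. Math. Helv. {\bf59}, 565--591 (1984).
\rf{11}I.~Penkov and K.~Styrkas, ``Tensor representations of classical locally finite Lie algebras,'' in {\it Developments and trends in infinite-dimensional Lie theory}, Progress in Math., 288. Birkh\"auser, 127--150 (2011).
\rf{12}B.~Shoikhet, ``Cohomology of the Lie algebras of differential operators: lifting formulas,'' arXiv:q-alg/9712007.
\rf{13}B.~Shoikhet, ``Integration of the lifting formulas and the cyclic homology of the algebras of differential operators,'' arXiv:math/9809037.
\rf{14}Y.~Su, ``Low dimensional cohomology of general conformal algebras $gc_N$,'' J.~Math. Phys. {\bf45}, 509--524 (2004).
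\rf{15}B.~L.~Tsygan, ``The homology of matrix Lie algebras over rings and the Hochschild homology,'' Russian Math. Surveys {\bf38}(2), 198--199 (1983).
\par}
\end{document}
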